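# Lagrangian alignment variables control the breakdown of isentropic compressible magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quaternion frame of Gibbon and Holm is driven by the gradient of the total force, which their theory leaves unestimated. We show that the kinematics of the flow controls it. A smooth periodic solution of three-dimensional isentropic compressible magnetohydrodynamics (ICMHD) continues past a time $T$ if $\int_0^T\|\nabla u\|_\infty\,dt<\infty$ and a frozen-in triad of vectors stays Hölder continuous. Nothing is assumed about the current or the gradients of density and pressure. A continuation criterion involving only the velocity follows, as does one involving the force gradient.

## 1 Introduction to the breakdown problem for ICMHD

An ideal conducting gas with velocity $u$, density $\rho$, specific entropy $\sigma$ and magnetic field $B$ obeys

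$$
\rho F=J\times B-\nabla_xp,\qquad \frac{DB_\rho}{Dt}=B_\rho\cdot\nabla_xu,\qquad \frac{D\rho}{Dt}=-\rho\,\mathrm{div}_xu,\qquad \frac{D\sigma}{Dt}=0. \tag{1.1}
$$

Here $D/Dt=\partial_t+u\cdot\nabla_x$, $F=Du/Dt$ is the total force per unit mass, $B_\rho=B/\rho$, $J=\mathrm{curl}_xB$ and $\mathrm{div}_xB=0$. The entropy may differ between particles. The pressure $p(\rho,\sigma)$ is any smooth function on $(0,\infty)\times\mathbb R$ with $c^2:=\partial p/\partial\rho>0$.

Throughout, a *solution* is a smooth solution on $[0,T)\times\mathbb T^3$ with $\rho>0$, where $T<\infty$ and $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. The field $B$ may vanish anywhere.

### 1.1 The quaternion frame and its driving term

A vector field $w$ is frozen in if $Dw/Dt=w\cdot\nabla_xu$. Where $w\ne0$, its stretching and swing rates form the quaternion

$$
\mathfrak q=[\alpha,\boldsymbol\chi],\qquad \alpha=\hat w\cdot(\hat w\cdot\nabla_xu),\qquad \boldsymbol\chi=\hat w\times(\hat w\cdot\nabla_xu).
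$$

Let $\mathfrak q_b=[\alpha_b,\boldsymbol\chi_b]$ be defined in the same way with $F$ in place of $u$. Gibbon and Holm [1] derived the Riccati relation

$$
\frac{D\mathfrak q}{Dt}+\mathfrak q\circledast\mathfrak q=\mathfrak q_b ,\tag{1.2}
$$

where $\circledast$ is the quaternion product. Their main theorem says that, where $\chi=|\boldsymbol\chi|\neq0$, the frame $(\hat w,\hat{\boldsymbol\chi},\hat w\times\hat{\boldsymbol\chi})$ rotates with the Darboux vector

$$
\mathcal D=\frac{c_b}{\chi}\,\hat w+\boldsymbol\chi,\qquad c_b=\boldsymbol\chi_b\cdot(\hat w\times\hat{\boldsymbol\chi}). \tag{1.3}
$$

They applied this to ICMHD with $w=B_\rho$.

These identities hold for any force, and so they cannot bound the driving term $\mathfrak q_b$. In ICMHD that term contains second derivatives of $p$ and $B$. The question addressed here is whether it can become singular while the alignment variables of frozen-in vectors remain under control.

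### 1.2 Earlier work

The frame was carried over to other flows and other frozen-in vectors in [2–4]. For the incompressible Euler equations, the theorem of Beale, Kato and Majda [5] turns Lagrangian identities into regularity criteria. Such criteria have been given in terms of the pressure Hessian [6, 7] and of finitely many material line elements [8].

A magnetic field changes the problem. For incompressible ideal MHD, the criterion of Caflisch, Klapper and Steele [9] requires both vorticity and current to lie in $L^1_tL^\infty_x$. Cobb and Fanelli [10] removed the current at the price of one derivative, assuming $\int_0^T\|\nabla_x^2u\|_\infty dt<\infty$. Theirs is the closest earlier result known to us. Dai and Yang [11] have recently constructed singular solutions of that system.

For compressible flows, criteria involving only first derivatives of $u$ are known in the presence of viscosity [12, 13]. For the ideal system (1.1), where shocks do form [14], the criterion known to us is the general one for symmetric hyperbolic systems [15, 16]. It requires the gradients of *all* the unknowns to lie in $L^1_tL^\infty_x$.

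### 1.3 The approach taken here

Differentiating the transport laws for $B_\rho$ and $\rho$ costs a second derivative of $u$, as in [10]. We avoid this loss by using the equation of motion. The derivatives $D/Dt$ and $d/ds=B_\rho\cdot\nabla_x$ commute [1], so one can average over the sheet swept out by a field line. Each dyadic scale of the averaging contributes at most one velocity gradient to $\nabla_xB$, up to a summable error. The number of relevant scales is logarithmic in a high Sobolev norm, and the argument closes in the manner of [5].

In §2 the theorem is stated and reduced to a single estimate, which is proved in §3. Section 4 draws consequences for the growth of the velocity and force gradients and shows that the time integrability is sharp. Section 5 records what remains open.

## 2 Frozen-in triads and the continuation of solutions

### 2.1 Background: Lagrangian labels

We use the classical Lagrangian description of MHD [17]. Let $X(t,y)$ be the flow of $u$, lifted to $\mathbb R^3$, with $X(0,y)=y$. All fields are regarded as functions of $(t,y)$, so that $D/Dt=\partial_t$. The symbols $\nabla$, $\mathrm{div}$ and $\mathrm{curl}$ without a subscript refer to $y$, and a subscript $0$ on a field denotes its initial value.

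The columns $e_1,e_2,e_3$ of $G=\nabla X$ form a frozen-in triad, with quaternions $\mathfrak q_1,\mathfrak q_2,\mathfrak q_3$. From now on $w=B_\rho$. Then $d/ds$ is the time-independent operator $\partial_s=w_0\cdot\nabla$, and

$$
\partial_tG=(\nabla_xu)G,\qquad \rho=\frac{\rho_0}{\det G},\qquad \sigma=\sigma_0,\qquad w=Gw_0=\partial_sX. \tag{2.1}
$$

We write $\|\cdot\|$ for the spatial supremum norm and $[\cdot]_\nu$ for the spatial Hölder seminorm.

### 2.2 The continuation theorem

**Theorem 1.** *Suppose that a solution of (1.1) satisfies*

- **(H1)** *$\rho$ is bounded and $\int_0^T\max_i\|\mathfrak q_i\|\,dt<\infty$;*
- **(H2)** *$K:=\sup_{t<T}[G(t)]_\nu<\infty$ for some $\nu\in(0,1]$.*

*Then the solution extends smoothly beyond $T$. In particular, the driving term $\mathfrak q_b$ in (1.2) and the weighted Darboux vector $\chi\mathcal D$ in (1.3) are bounded up to time $T$, wherever they are defined.*

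***Remarks.***

- Condition (H1) is equivalent to
$$\int_0^T\|\nabla_xu\|\,dt<\infty. \tag{2.2}$$
Indeed $|\partial_te_i|=|\mathfrak q_i||e_i|$, so (H1) bounds $G$ and $\int_0^T\|\partial_tG\|dt$. The bound on $\rho$ then bounds $G^{-1}$, and (2.1) gives (2.2). Conversely, $|\mathfrak q_i|\le|\nabla_xu|$, and (2.2) bounds $G$, $G^{-1}$, $\rho$ and $1/\rho$.
- The exponent $\nu$ may be arbitrarily small, and no quantity is assumed small.
- Condition (H2) alone does not prevent singularities. It holds up to the formation of the shock in §4.

**Proof.** We may assume $\nu\le\frac12$, and we put $\gamma=\nu/4$. Let $U=(p,u,B,\sigma)$ and

$$
A(t)=1+\|\nabla_xu\|,\qquad M(t)=1+\|\nabla w\|+\|F\|,\qquad N(t)=3+\sup_{t'\le t}\|U(t')\|_{H^3_x}.
$$

Constants $C$, and those in $O(\cdot)$, depend only on the equation of state, the initial data, $T$, $\nu$, $K$ and $\int_0^TA\,dt$. By the first remark, $G$, $G^{-1}$ and $B$ are bounded, and $(\rho,\sigma)$ stays in a compact subset of $(0,\infty)\times\mathbb R$.

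*Step 1: $A$ and $M$ control all first derivatives.* With $\varpi=p+\frac12|B|^2$, the equation of motion gives

$$
\partial_sp=-B\cdot F,\qquad \nabla_x\varpi=\rho(\partial_sB-F). \tag{2.3}
$$

The first identity bounds $\partial_s\rho$, and hence $\partial_sB$, by $CM$. The second then bounds $\nabla\varpi$ by $CM$. Since

$$
\nabla\varpi=(c^2+\rho|w|^2)\nabla\rho+\rho^2(\nabla w)^Tw+p_\sigma\nabla\sigma_0,
$$

we obtain

$$
\|\nabla\rho\|+\|\nabla p\|+\|\nabla B\|\le CM,\qquad \|\nabla_xU\|\le C(A+M). \tag{2.4}
$$

*Step 2: the standard energy estimate.* In Eulerian variables the system reads

$$
L_0\,\frac{DU}{Dt}+\sum_iL_i\,\partial_{x_i}U=0 .
$$

The matrices are symmetric and depend smoothly on $(p,B,\sigma)$ only, and $L_0$ is positive definite. Consider the energy $\sum_{|\beta|\le3}\int L_0\,\partial_x^\beta U\cdot\partial_x^\beta U\,dx$. By the Moser commutator inequalities [16, Ch. 2], its logarithmic growth rate is at most $C\|\nabla_xU\|$. Hence

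$$
\log N(T')\le\log N(t_0)+C+C\int_{t_0}^{T'}M\,dt,\qquad 0\le t_0<T'<T. \tag{2.5}
$$

A smooth solution of such a system continues smoothly past $T$ if its $H^3$ norm is bounded and its values stay in a compact subset of the state space [15; 16, Theorems 2.1–2.2]. It therefore suffices to bound $N$.

*Step 3: the key estimate.* For a function $f$ of time, write $\bar f_h(t)=h^{-1}\int_{t-h}^tf\,dt'$. The following is proved in §3.

**Proposition 2.** *Let $0<h_0\le\min(1,T/2)$ and $h_0\le t\le T'<T$. Put $h_n=2^{-n}h_0$ and $n_1=\lceil 2\nu^{-1}\log_2N(T')\rceil$. Then*

$$
M(t)\le\frac C{h_0}+C\sum_{n=0}^{n_1-1}\Big(\bar A_{h_n}(t)+h_n^{\gamma/2}\,\bar M_{h_n}(t)\Big), \tag{2.6}
$$

*with $C$ independent of $h_0$, $t$ and $T'$.*

*Step 4: closing the argument.* For $T-h_0<T'<T$, set

$$
\varepsilon=\int_{T-2h_0}^TA\,dt,\qquad I_0=\int_{T-2h_0}^{T-h_0}M\,dt,\qquad I=\int_{T-h_0}^{T'}M\,dt .
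$$

All three are finite. Integrating (2.6) over $(T-h_0,T')$ and using Fubini's theorem gives

$$
I\le C+C\varepsilon\log N(T')+Ch_0^{\gamma/2}(I_0+I).
$$

For small $h_0$ it follows that $I\le C+C\varepsilon\log N(T')+I_0$. Insert this into (2.5) with $t_0=T-h_0$. Since $\varepsilon\to0$ as $h_0\to0$, we can fix $h_0$, independently of $T'$, so that the term $\varepsilon\log N(T')$ is absorbed on the left. Thus

$$
\log N(T')\le2\log N(T-h_0)+C(1+I_0)\qquad\text{for all }T'<T,
$$

and the solution continues. The last assertion follows from $|\mathfrak q_b|\le|\nabla_xF|$ and $|\chi\mathcal D|\le|\boldsymbol\chi_b|+\chi^2$. ∎

## 3 Averaging over the sheets swept out by field lines

This section proves Proposition 2. We fix a radial function $\eta\in C_c^\infty(\{|y|<1\})$ of integral one, and write $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$.

### 3.1 Coefficients and balance laws

The total energy is conserved and the internal energy is bounded. Hence $\|u\|_{L^2}\le C$, and so $\|u\|\le CA$. It follows that the periodic function $Z=X(t)-X(t')$ satisfies $\|Z\|_{L^2}\le C|t-t'|$. For $\delta\le1$,

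$$
\|\nabla Z\|\le\|\nabla Z-\eta_\delta*\nabla Z\|+\|\nabla\eta_\delta*Z\|\le C\delta^\nu+C\delta^{-5/2}|t-t'|.
$$

The choice $\delta=|t-t'|^{2/7}$ shows that $G$ is Hölder continuous in time with exponent $\gamma$.

Call a smooth function of $(y,G)$, periodic in $y$, a *coefficient*. By (2.1), $\rho$, $p$, $c$, $w$, $B$, $G^{-1}$ and $\nabla_x\sigma$ are coefficients. Every coefficient $\lambda$ is bounded and satisfies

$$
|\partial_t\lambda|\le CA,\qquad |\lambda(t,y)-\lambda(t',y')|\le C\big(|t-t'|^\gamma+|y-y'|^\nu\big). \tag{3.1}
$$

We need two further forms of the equation of motion. First, (2.3), the Piola identity and $\mathrm{div}(\rho_0w_0)=0$ give

$$
\partial_t(\rho_0u)=\rho_0F=\mathrm{div}\,\Sigma,\qquad \Sigma=\rho_0B\otimes w_0-\varpi\,(\det G)\,G^{-T}. \tag{3.2}
$$

The stress $\Sigma$ is a coefficient.

Second, pull back the vorticity $\omega=\mathrm{curl}_xu$ and the current:

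$$
\Omega=\mathrm{curl}(G^Tu)=(\det G)G^{-1}\omega,\qquad j=\mathrm{curl}(G^TB)=(\det G)G^{-1}J .
$$

Then $\partial_t(G^Tu)=j\times w_0-\rho^{-1}\nabla p+\frac12\nabla|u|^2$. Taking the curl and using (2.4), we find

$$
\partial_t\Omega=\partial_sj-j\cdot\nabla w_0+j\,\mathrm{div}\,w_0+\rho^{-2}p_\sigma\nabla\rho\times\nabla\sigma_0=\partial_sj+O(M). \tag{3.3}
$$

The remainder is only linear in $M$, because the baroclinic term contains the fixed gradient $\nabla\sigma_0$.

### 3.2 Sheet averages

Let $\Phi_\theta$ be the flow of the smooth field $w_0$. Fix $t$ and $0<h\le\min(1,t)$, and abbreviate $\bar A=\bar A_h(t)$ and $\bar M=\bar M_h(t)$. For a kernel $k\in C_c^\infty((0,1)\times(-1,1))$ define

$$
\langle k\rangle f(y)=\iint k(\tau,\theta)\,f\big(t-h\tau,\Phi_{h\theta}(y)\big)\,d\tau\,d\theta .
$$

Subscripts on kernels denote derivatives. Integration by parts and the group property of $\Phi$ give

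$$
h\langle k\rangle\partial_tf=\langle k_\tau\rangle f,\qquad h\langle k\rangle\partial_sf=-\langle k_\theta\rangle f,\qquad \partial_s\langle k\rangle f=\langle k\rangle\partial_sf . \tag{3.4}
$$

We next freeze the coefficients. Fix a label $y_*$, and let a star denote the value of a coefficient at $(t,y_*)$. Use the coordinates $z=G_*(y-y_*)$ on the ball $|z|\le h^{1/2}$. Write $f\approx g$ if $f-g=O(E)$ on this ball, where

$$
E=h^\gamma(\bar A+\bar M).
$$

By (3.1), a coefficient differs from its starred value by $O(h^\gamma)$ at every point entering the averages. Also $\nabla\Phi_{h\theta}=\mathrm{Id}+O(h)$. Therefore

$$
\begin{aligned}
\langle k\rangle(\lambda f)&\approx\lambda_*\langle k\rangle f&&\text{if }\|f\|\le C(A+M),\\
\langle k\rangle\nabla_xf&\approx\nabla_z\langle k\rangle f&&\text{if }\|\nabla f\|\le C(A+M).
\end{aligned}\tag{3.5}
$$

The particular kernel is chosen as follows. Take $\zeta\in C_c^\infty(0,1)$ and $\varphi\in C_c^\infty(-1,1)$, both of integral one, with $\int\theta^i\varphi\,d\theta=0$ for $i=1,2,3$. The moments of order $0$ to $3$ of $\psi(\theta)=2\varphi(2\theta)-\varphi(\theta)$ vanish. Hence $\psi=\mu''''$ for some $\mu\in C_c^\infty(-1,1)$. From now on

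$$
m=\zeta(\tau)\mu(\theta),\qquad k=m_{\theta\theta\theta},\qquad\text{so that}\quad k_\theta=\zeta\psi .
$$

### 3.3 A local div–curl inequality

The next lemma is a variant of the logarithmic inequality of [5]. It admits a part of the divergence that is concentrated at one scale, and that part costs no logarithm.

**Lemma 3.** *Let $0<\ell\le r$ and $h,a,E>0$. Let $v$, $f$ and $g$ be smooth on the ball $|z|\le r$, and suppose that there*

$$
|\mathrm{curl}_zv|\le E,\quad|\mathrm{div}_zv-f|\le E,\quad|\mathrm{div}_zv-\mathrm{div}_zg|\le E,\quad|\nabla_zf|\le a/h,\quad|g|\le ah .
$$

*Then*

$$
|\nabla_zv(0)|\le C\Big(a+E\log\frac{2r}\ell+\frac{\sup|v|}r+\ell^\nu[\nabla_zv]_\nu\Big).
$$

**Proof.** The function $\eta_{1/2}-\eta$ is radial and has mean zero. By Newton's theorem it equals $\Delta\Psi$ for a smooth $\Psi$ supported in the unit ball. With $\Psi_\delta=\delta^{-3}\Psi(\cdot/\delta)$, we have at the origin, for $\delta\le r$,

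$$
(\eta_{\delta/2}-\eta_\delta)*\nabla_zv=\delta^2\,\Psi_\delta*\nabla_z\big(\nabla_z\mathrm{div}_zv-\mathrm{curl}_z\mathrm{curl}_zv\big).
$$

For the terms bounded by $E$, move two derivatives onto $\Psi_\delta$; they contribute $O(E)$. For the rest of the divergence there are two options. Using $f$ and moving one derivative gives $O(a\delta/h)$. Using $\mathrm{div}_zg$ and moving three derivatives gives $O(ah/\delta)$. The expression is therefore bounded by

$$
CE+Ca\min(\delta/h,\,h/\delta).
$$

Sum over $\delta=r,r/2,\dots$, stopping at the first scale $\delta_1\le\ell$. There are at most $C\log(2r/\ell)$ terms, and the minima sum to at most $4$. Finally, $|\eta_r*\nabla_zv(0)|\le C\sup|v|/r$ and $|\nabla_zv(0)-\eta_{\delta_1}*\nabla_zv(0)|\le C\ell^\nu[\nabla_zv]_\nu$. ∎

### 3.4 The field gradient at one scale

**Lemma 4.** $\ \|\langle\zeta\psi\rangle\nabla w\|\le C\bar A+Ch^{\gamma/2}\bar M$.

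**Proof.** Put

$$
\tilde u=\langle k_\tau\rangle u,\qquad \tilde B=\langle k_\theta\rangle B,\qquad \tilde w=\langle k_\theta\rangle w .
$$

We shall apply Lemma 3 to a substitute for $\tilde B+\tilde u$ that is linear in $X$.

*The curl.* Apply $h\langle k\rangle$ to (3.3). By (3.4), $\langle k_\tau\rangle\Omega+\langle k_\theta\rangle j\approx0$. Then (3.5) and $\mathrm{div}_xB=0$ give

$$
\langle k_\theta\rangle J\approx-\mathrm{curl}_z\tilde u,\qquad \mathrm{curl}_z(\tilde B+\tilde u)\approx0,\qquad \mathrm{div}_z\tilde B\approx0. \tag{3.6}
$$

*Elimination of the density.* By (3.4) and (3.5),

$$
\langle k_\theta\rangle F=-\langle k_\tau\rangle\partial_su\approx-(w_*\cdot\nabla_z)\tilde u .
$$

Averaging $\nabla_xp=J\times B-\rho F$ therefore yields

$$
\langle k_\theta\rangle\nabla_xp\approx-(\mathrm{curl}_z\tilde u)\times B_*+(B_*\cdot\nabla_z)\tilde u=\nabla_z(B_*\cdot\tilde u).
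$$

Now $\nabla_x\rho=c^{-2}\nabla_xp-c^{-2}p_\sigma\nabla_x\sigma$. The last term is a coefficient and $k_\theta$ has mean zero, so the average of that term is $\approx0$. Hence

$$
\langle k_\theta\rangle\nabla_x\rho\approx c_*^{-2}\nabla_z(B_*\cdot\tilde u).
$$

Define

$$
v=\rho_*\tilde w+c_*^{-2}(B_*\cdot\tilde u)\,w_*+\tilde u .\tag{3.7}
$$

Since $\nabla_xB=\rho\nabla_xw+w\otimes\nabla_x\rho$, we have $\nabla_zv\approx\nabla_z(\tilde B+\tilde u)$. By (3.6),

$$
\mathrm{curl}_zv\approx0,\qquad \mathrm{div}_zv\approx\mathrm{div}_z\tilde u .
$$

*The divergence.* The continuity equation gives $\partial_tp=-\rho c^2\,\mathrm{div}_xu$. Thus

$$
\mathrm{div}_z\tilde u\approx-(\rho_*c_*^2)^{-1}\langle k_\tau\rangle\partial_tp .
$$

By (3.4), the first identity in (2.3), and (3.5),

$$
\langle k_\tau\rangle\partial_tp=-\langle m_{\theta\theta\tau\tau}\rangle\partial_sp=\langle m_{\theta\theta\tau\tau}\rangle(B\cdot F)\approx h^{-1}B_*\cdot\langle m_{\theta\theta\tau\tau\tau}\rangle u .
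$$

Consequently

$$
\mathrm{div}_zv\approx f:=-h^{-1}c_*^{-2}\,w_*\cdot\langle m_{\theta\theta\tau\tau\tau}\rangle u,\qquad |\nabla_zf|\le C\bar A/h .
$$

Two more uses of (3.4) show that $f=h\,\partial_sf_1$, where

$$
f_1=-c_*^{-2}\,w_*\cdot\langle m_{\tau\tau\tau}\rangle\partial_su=O(\bar A).
$$

Therefore $f=\mathrm{div}(hf_1w_0)-hf_1\,\mathrm{div}\,w_0$. This gives

$$
\mathrm{div}_zv\approx\mathrm{div}_zg,\qquad g=hf_1G_*w_0=O(h\bar A).
$$

*The size of $v$.* By (3.4), $\tilde w=-h\langle k\rangle\partial_sw$ and $\tilde u=h\langle k\rangle F$. Hence $|v|\le Ch\bar M$. On the other hand, $w=\partial_sX$ and $u=\partial_tX$, so

$$
\tilde w=-h^{-1}\langle k_{\theta\theta}\rangle X,\qquad \tilde u=h^{-1}\langle k_{\tau\tau}\rangle X .
$$

By (H2), it follows that $[\nabla_zv]_\nu\le C/h$. This bound does not involve $N$, which is the reason for replacing $\tilde B+\tilde u$ by $v$.

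*Conclusion.* Apply Lemma 3 with $r=h^{1/2}$, $\ell=h^{1/\nu}$, $a=C\bar A$ and $CE$ in place of $E$. Since $\bar A\ge1$,

$$
|\nabla_zv(0)|\le C\Big(\bar A+h^\gamma\log\frac2h\,(\bar A+\bar M)+h^{1/2}\bar M+1\Big)\le C\bar A+Ch^{\gamma/2}\bar M .
$$

We also have $|\nabla\tilde u|\le C\bar A$, so (3.7) gives the same bound for $\nabla\tilde w(y_*)$. Finally, $\langle k_\theta\rangle\nabla w=\nabla\tilde w+O(h\bar M)$, and $y_*$ was arbitrary. ∎

### 3.5 Summation over scales

**Proof of Proposition 2.** We treat $\nabla w$ and $F$ separately.

*The field gradient.* At the fixed time $t$, average along field lines:

$$
S_hf=\int\varphi(\theta)\,f\circ\Phi_{h\theta}\,d\theta,\qquad P_hf=(S_{h/2}-S_h)f=\int\psi(\theta)\,f\circ\Phi_{h\theta}\,d\theta .
$$

Integration by parts gives $\|S_h\partial_sf\|+\|P_h\partial_sf\|\le C\|f\|/h$. By (2.1),

$$
\nabla w=\partial_sG+G\nabla w_0 . \tag{3.8}
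$$

In particular $\|S_{h_0}\nabla w\|\le C/h_0$. Next,

$$
P_h\nabla w(t)=\langle\zeta\psi\rangle\nabla w+\int\zeta(\tau)\,P_h\big[\nabla w(t)-\nabla w(t-h\tau)\big]\,d\tau .
$$

Since $\|G(t)-G(t-h\tau)\|\le Ch\bar A$, identity (3.8) shows that the integral is $O(\bar A)$. With Lemma 4 this gives

$$
\|P_h\nabla w(t)\|\le C\bar A_h(t)+Ch^{\gamma/2}\bar M_h(t). \tag{3.9}
$$

*The force.* Put $Q_h=\eta_{h/2}-\eta_h$. By (3.2), $\|\eta_{h_0}*(\rho_0F)\|\le C/h_0$, and

$$
Q_h*(\rho_0F)(t)=\frac1h\int\zeta'(\tau)\,Q_h*(\rho_0u)(t-h\tau)\,d\tau+\int\zeta(\tau)\,Q_h*\mathrm{div}\big[\Sigma(t)-\Sigma(t-h\tau)\big]\,d\tau .
$$

The kernel $Q_h$ has mean zero and $\|\nabla(\rho_0u)\|\le CA$, so the first term is $O(\bar A)$. The second is $O(\bar A)$ because $\|\nabla Q_h\|_{L^1}\le C/h$ and $|\partial_t\Sigma|\le CA$. Thus

$$
\|Q_h*(\rho_0F)(t)\|\le C\bar A_h(t). \tag{3.10}
$$

*The finest scales.* The embedding $H^3\subset C^{1,1/2}$, the first equation in (1.1), and (H2) give

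$$
[\nabla w]_\nu+[\rho_0F]_\nu\le CN(T')^2 .
$$

For $h=h_{n_1}$ we have $h^\nu N(T')^2\le1$. At this scale, therefore,

$$
\|\nabla w-S_h\nabla w\|+\|\rho_0F-\eta_h*(\rho_0F)\|\le C .
$$

Add (3.9) and (3.10) over $h=h_0,\dots,h_{n_1-1}$ and include the bounds at the two end scales. The sums telescope, and (2.6) follows. ∎

## 4 Growth of the velocity and force gradients at a singularity

Hypothesis (H2) can be traded for conditions on Eulerian quantities. In this section the Hölder norms of $\nabla_xu$ and $\nabla_xF$ are taken in $x$.

**Corollary 5.** *A solution extends smoothly beyond $T$ if, for some $\nu\in(0,1]$, any one of the following holds.*

- **(a)** $\int_0^T\|\nabla_xu\|_{C^\nu}\,dt<\infty$.
- **(b)** *$\rho$ is bounded and $\int_0^T(T-t)\,\|\nabla_xF\|_{C^\nu}\,dt<\infty$.*
- **(c)** *$\int_0^T\|\nabla_xu\|^r\,dt<\infty$ for some $r>1$, and $\|\nabla_xu\|_{C^\nu}\le C(T-t)^{-\kappa}$ for some finite $\kappa$.*

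***Remarks.***

- Criterion (a) involves the velocity alone. It asks for $1+\nu$ derivatives, with $\nu$ arbitrarily small, where the incompressible criterion of [10] asks for two.
- Criterion (b) shows that the force gradient which drives (1.2) also governs the regularity of the flow. The pressure Hessian plays this role for incompressible Euler flows [6, 7].
- By (c), a singularity at which $\|\nabla_xu\|_{C^\nu}$ grows at most like a power of $1/(T-t)$ cannot have $\|\nabla_xu\|=O((T-t)^{-1+\delta})$ for any $\delta>0$. This holds however strongly the current concentrates.

**Proof.** Whenever $G$ is bounded, $X$ is uniformly Lipschitz, so that $[f\circ X]_\nu\le C[f]_\nu$.

(a) Condition (2.2) holds, so $G$ is bounded. By (2.1),

$$
[G(t)]_\nu\le C\int_0^t\big(\|\nabla_xu\|\,[G]_\nu+[\nabla_xu]_\nu\big)\,dt' . \tag{4.1}
$$

Gronwall's lemma gives (H2).

(b) The linear form of (1.2) for the triad is $\partial_t^2G=(\nabla_xF)G$. Hence

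$$
G(t)=\mathrm{Id}+t\nabla u_0+\int_0^t(t-t')\,(\nabla_xF)\,G\,dt' .
$$

Since $t-t'\le T-t'$, Gronwall's lemma bounds first $\|G\|$ and then $[G]_\nu$. Moreover,

$$
\int_0^T\|\partial_tG\|\,dt\le T\|\nabla u_0\|+C\int_0^T(T-t)\|\nabla_xF\|\,dt<\infty .
$$

The bound on $\rho$ bounds $G^{-1}$, and (2.2) follows.

(c) We may take $\kappa\ge1$. Condition (2.2) holds, and (4.1) gives $[G(t)]_\nu\le C(T-t)^{-\kappa}$. Let $d=|y-y'|$ be small and define $t_1$ by $T-t_1=d^{\nu/(2\kappa)}$. For $t\le t_1$ we have $|G(t,y)-G(t,y')|\le Cd^{\nu/2}$. For $t>t_1$, Hölder's inequality gives $\|G(t)-G(t_1)\|\le C(T-t_1)^{1-1/r}$. Thus (H2) holds with the exponent $\nu(1-1/r)/(2\kappa)$. ∎

The time integrability in (H1) is sharp, even when $B_\rho$ is perfectly aligned. To see this, take a classical simple wave with

$$
p=\tfrac13\rho^3,\qquad \sigma=0,\qquad B=(1,0,0),\qquad u=\big(\rho(t,x_1),0,0\big).
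$$

Then (1.1) reduces to Burgers' equation for $2\rho$. One solution is

$$
2\rho=2-\sin\xi,\qquad x_1=\xi+t(2-\sin\xi),\qquad 0\le t<T=1 .
$$

Here $\partial x_1/\partial\xi=1-t\cos\xi\ge\frac12(1-\cos\xi)$. Hence $\xi$, and with it $\rho\in[\frac12,\frac32]$, is uniformly $C^{1/3}$ in $x_1$. Since $G=\mathrm{diag}(\rho_0/\rho,1,1)$, condition (H2) holds with $\nu=\frac13$. The quaternion of $B_\rho$ is $[\partial_{x_1}u_1,\mathbf 0]$, and

$$
\|\nabla_xu\|=\frac1{2(T-t)} .
$$

The solution breaks down at $T$. So the space $L^1(0,T)$ in (2.2) cannot be replaced by weak $L^1$, or by $L^r$ with $r<1$.

## 5 Conclusion

The frame equations of [1] describe how the force gradient acts on the alignment of frozen-in vectors. Theorem 1 supplies control in the opposite direction. At the first singularity of an ICMHD solution, either $\int_0^T\|\nabla_xu\|\,dt$ diverges, as it does at the shock above, or the frozen-in triad becomes unbounded in every Hölder space.

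Two limitations remain. The theorem bounds $\chi\mathcal D$ rather than $\mathcal D$, since the frame (1.3) is undefined at exact alignment. Also, we have not shown that (H2) can be dropped. It is used to freeze the coefficients in (3.5) and to make the logarithm from Lemma 3 depend on $h$ rather than on $N$. Whether (2.2) alone prevents breakdown in ICMHD is left open.
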